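\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{aspt}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Sharp stability thresholds for the ensemble Kalman filter in partially observed turbulent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ensemble Kalman filter can run off to infinity while the signal it tracks stays bounded. For partially observed nonlinear systems, the existing stability theorems either modify the filter or assume that the observed variables dissipate energy on their own. We study the unmodified filters for a class of turbulent models that includes Lorenz 96. The models carry additive noise and an energy conserving transport noise, which may be arbitrarily weak and may vanish on any bounded set. With $K$ members and $q$ observed sites, stability is governed by the number $\nu=|K-1-q|+1$. Moments of order at least $\nu$ grow superexponentially for every observation interval, and moments of lower order stay bounded when the interval is long. So mean-square stability is attainable exactly when $K\notin\{q,q+1,q+2\}$. The same exponent, computed from the local number of observations, governs localized filters. If the transport noise strengthens at high energy, however slowly, the global filter is mean-square stable and geometrically ergodic for every observation interval when $K<q$ or $K\ge q+C\log 2q$. For $K=q+1$ it diverges almost surely, at an explicit exponential rate, when the interval is below an explicit threshold. None of these thresholds depends on the nonlinearity, the forcing or the accuracy of the observations.
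\end{abstract}

\section{Introduction}
The ensemble Kalman filter (EnKF) \cite{Ev03} and the ensemble square root filters (ESRF) \cite{BEM01,An01} represent the uncertainty about a large dynamical system by $K$ model runs. At each observation time the runs are corrected by a linear regression on the data. Together with their localized versions \cite{HKS07}, these are the standard tools of geophysical data assimilation.

The most basic question about such a method is whether the ensemble stays bounded. Harlim and Majda \cite{HM10} found that on the sparsely observed Lorenz 96 model it can reach machine infinity, a phenomenon called \emph{catastrophic filter divergence}. Gottwald and Majda \cite{GM13} traced this to analyses that land far from the attractor, where the integrator fails. Kelly, Majda and Tong \cite{KMT15} then constructed a map for which the filter diverges with no integrator involved. On the positive side, Tong, Majda and Kelly proved boundedness under an observable energy criterion \cite{TMK16a}, which is not expected to hold for sparse observations of turbulence. In \cite{TMK16b} they removed this criterion by changing the algorithm, adding an adaptive covariance inflation. This leaves open the question that motivated these works: when does the filter as it is actually used inherit the stability of a partially observed turbulent model?

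In this article we give a sharp answer for forced and damped systems whose nonlinearity conserves energy and volume. Besides the usual additive noise, the models carry a noise that moves energy between the variables without changing its total. This transport noise may be arbitrarily weak, and it may be switched off on any ball around the attractor. The answer is expressed by
\[
\nu=|K-1-q|+1,
\]
where $q$ is the number of observed sites.

In Section \ref{s:energy} we prove that $\nu$ is the critical moment of the filter. For every observation interval $h$, every initial ensemble and every data sequence, the moment of order $\nu$ grows at least factorially, and higher moments grow doubly exponentially. Every moment of lower order is bounded uniformly in time once $h$ is large. In particular the filter is never mean-square stable when $K\in\{q,q+1,q+2\}$, and constant inflation does not repair this. For a localized filter, $q$ is replaced by the number of observations used at a site. One unobserved site with the wrong count destroys mean-square stability.

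More can be said if the intensity of the transport noise tends to infinity with the energy. It may do so arbitrarily slowly, so that the noise remains negligible beside the nonlinearity. We prove in Section \ref{s:energy} that the filter is then mean-square stable for \emph{every} $h$, apart from a window of ensemble sizes of width $O(\log q)$. In Section \ref{s:div} we solve the high energy dynamics exactly for $K\le q+1$. This gives the exact range of bounded moments, and a threshold $h_c$ below which the filter diverges almost surely. Table \ref{tab} collects the results. For example, take Lorenz 96 with $40$ variables, observe every second site and use $21$ members. Then $h_c\approx0.264$, and the customary choice $h=0.05$ leads to divergence with probability one.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Ensemble size & Bounded in mean square & Further behavior\\ \hline
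$K\le q-1$ & for every $h$ & \\
$K=q$ & for no $h$ & tight for every $h$\\
$K=q+1$ & for no $h$ & diverges a.s.\ if $h<h_c$,\\
 & & tight if $h>h_c$\\
$K=q+2$ & for no $h$ & tight for large $h$\\
$K\ge q+3$ & for large $h$ & \\
$K\ge q+C_0\log 2q$ & for every $h$ & \\ \hline
\end{tabular}
\caption{The global EnKF and ESRF under Assumptions \ref{a:model} and \ref{a:mix}. The constant $C_0$ is absolute. The entries ``for no $h$'' and ``for large $h$'' need only Assumption \ref{a:model}.}
\label{tab}
\end{table}

The mechanism is as follows. At high energy the observation noise is negligible, and the analysis extrapolates from the ensemble to data that lie essentially at the origin. The extrapolation is large when the $(K-1)\times q$ matrix of observed anomalies is nearly rank deficient, and rank deficient matrices have codimension $\nu$. In a single regression this is the familiar interpolation threshold, or double descent peak \cite{HMRT22}. Sampling errors of a single EnKF step are studied in \cite{FB07}. The difficulty here is that the regression is iterated, with a nonlinear flow of unbounded speed acting between the steps. We control that flow by Nash's method \cite{Na58,FS86}, which is insensitive to divergence free drifts.

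Turning to other literature, Kelly, Law and Stuart \cite{KLS14} proved well-posedness for complete observations. Sanz-Alonso and Waniorek \cite{SW24} proved long-time accuracy for partially observed dissipative systems, using covariance inflation and sufficiently informative observations. For linear Gaussian models there is a detailed time uniform theory \cite{BD23,DNR26,CSW26}, and heavy tails of the sample covariance are known there \cite{BD23}. We are not aware of an earlier stability criterion for the unmodified filter that is both necessary and sufficient in a partially observed nonlinear setting. Our proofs do need the transport noise. They do not settle the Lorenz 96 model with purely additive noise or with no noise.

The article is organized as follows. Section \ref{s:setup} defines the models and the filters, and Section \ref{s:cycle} analyzes one assimilation cycle. Section \ref{s:energy} treats energy principles, Section \ref{s:div} almost sure divergence and Section \ref{s:ergo} geometric ergodicity. Section \ref{s:disc} is a discussion. The appendices contain elementary facts and the estimates for the forecast step.

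\section{Ensemble based methods}\label{s:setup}
\subsection{Model setup}
The forecast model is the stochastic differential equation in $\R^d$
\begin{equation}\label{e:model}
du=\big(B(u)-u+f\big)\,dt+\sigma\,d\CW+\sqrt{\kappa(|u|)}\,\sum_{j}J_ju\circ d\CW^j ,
\end{equation}
where $\CW$ and the finitely many $\CW^j$ are independent Wiener processes and $f\in\R^d$ is constant. Time is measured in units of the damping time. We write $\Sph$ for the unit sphere.

\begin{aspt}[Turbulent model]\label{a:model}
The field $B$ is smooth, $u\cdot B(u)=0$, $\operatorname{div}B=0$, and $\sigma>0$. The matrices $J_j$ are skew-symmetric, and the vector fields $\theta\mapsto J_j\theta$ with their Lie brackets span each tangent space of $\Sph$. The function $u\mapsto\sqrt{\kappa(|u|)}$ is smooth and $\liminf_{r\to\infty}\kappa(r)>0$.
\end{aspt}

This assumption is in force throughout. The main example is Lorenz 96 with $d\ge4$,
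\[
B(u)_i=u_{i-1}(u_{i+1}-u_{i-2}),\qquad J_j=e_je_{j+1}^T-e_{j+1}e_j^T,
\]
where the noise exchanges energy between neighboring sites. Conservative noises of this kind are used in lattice models and in stochastic fluid dynamics \cite{BBO06,Ho15}. Some of our results need a second assumption.

\begin{aspt}[Mixing at infinity]\label{a:mix}
$\kappa(r)\to\infty$ as $r\to\infty$.
\end{aspt}

If $B$ is quadratic, then on the sphere of radius $r$, and on the time scale $1/r$ of the nonlinearity, the transport noise has intensity $\kappa(r)/r$. So Assumption \ref{a:mix} is compatible with a noise whose relative size tends to zero.

The transport noise does not enter the energy balance. For $p\ge2$ the generator satisfies $\mathcal L|u|^p\le-\frac p2|u|^p+C_p$. With Jensen's inequality for $p<2$, this gives
\begin{equation}\label{e:mom}
\E|u_t|^p\le e^{-pt/2}|u_0|^p+C_p\qquad(p>0,\ t\ge0).
\end{equation}
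Thus the model has bounded moments of every order.

\subsection{Linear observations}
We observe a set $O$ of $q$ coordinates, $1\le q\le d-2$, at time intervals $h>0$ and with errors of standard deviation $\varepsilon>0$. We normalize the errors to have unit variance. Then $H$ is $\varepsilon^{-1}$ times the restriction to $O$, and the data are $Z_n=HU_n+\eta_n$, with $\eta_n$ independent standard Gaussian vectors.

Except in Section \ref{s:ergo}, the signal $U_n$ need not follow \eqref{e:model}. We assume only that $(Z_n)$ is independent of the noise used by the filter, and that $\sup_n\E|Z_n|^p<\infty$ for all $p$. For instance, the signal may solve the deterministic Lorenz 96 equations.

\subsection{Ensemble Kalman and square root filters}
Fix $K\ge2$. An ensemble $v=(v_1,\dots,v_K)$ with mean $\bar v$ has
\[
|v|^2=\sum_k|v_k|^2,\qquad m(v)=|\bar v|,\qquad s(v)^2=\sum_k|v_k-\bar v|^2 ,
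\]
so that $|v|^2=Km(v)^2+s(v)^2$. One cycle maps an ensemble $v$ and a datum $y$ to a new ensemble $V$.
\begin{itemize}
\item Forecast step: $X_k$ is the solution of \eqref{e:model} at time $h$ started from $v_k$, with independent noises for different $k$. Let $\Chat$ be the sample covariance of $X$, normalized by $K-1$. Put $x_k=HX_k$ and $G=\Chat H^T(I+H\Chat H^T)^{-1}$.
\item Analysis step of the EnKF: $V_k=X_k+G(y+\xi_k-x_k)$, with independent standard Gaussian $\xi_k$.
\item Analysis step of an ESRF: $V$ is an ensemble with mean $\bar X+G(y-\bar x)$ and sample covariance $(I-GH)\Chat$. Any measurable rule is allowed. In this case we set $\xi=0$.
\end{itemize}
In both cases $\bar V=\bar X+G(\tilde y-\bar x)$, where $\tilde y=y+\bar\xi$. Iterating with $y=Z_n$ from a deterministic ensemble $V_0$ gives the filter ensembles $V_n$, $n\ge1$. We call these filters \emph{global}.

We write $\PP_v$ and $\E_v$ for probability and expectation over one cycle with $v$ and $y$ fixed. Constants $c,C,N$ may change from line to line. They may depend on the model, the filter, $h$ and the exponents involved, but not on $v$ or $y$.

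\subsection{Localization}
A \emph{local} filter assigns to each site $i$ a set $O_i\subset O$ of $q_i$ observations and positive weights. Let $H_i$ consist of the rows of $H$ in $O_i$ multiplied by these weights, and scale the data in the same way. Coordinate $i$ of $V$ is then coordinate $i$ of the EnKF or ESRF analysis of $X$ computed with $H_i$. This includes the local ensemble transform Kalman filter of \cite{HKS07}. We assume that some site has $q_i\ge1$ and $i\notin O_i$, and define
\begin{equation}\label{e:nu}
\nu=\min\big\{|K-1-q_i|+1:\ q_i\ge1,\ i\notin O_i\big\}.
\end{equation}
For a global filter this is $\nu=|K-1-q|+1$.

\section{One assimilation cycle}\label{s:cycle}
\subsection{The forecast step}
We call a random ensemble \emph{isotropic with radii $r=(r_k)$} if its members are $r_k\theta_k$, where the $\theta_k$ are uniform on $\Sph$, independent of each other and independent of $r$. The next proposition compares the forecast with isotropic ensembles, uniformly in the energy. Together with \eqref{e:mom}, it is all that we use about the model. The proof is in Appendix \ref{app:forecast}.

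\begin{prop}\label{p:forecast}
Let $Y$ be isotropic with radii $|e^{-h}v_k+\sigma_h\zeta_k|$, where $\sigma_h^2=\sigma^2(1-e^{-2h})/2$ and the $\zeta_k$ are independent standard Gaussian vectors.
\begin{enumerate}[(i)]
\item For every $\alpha>1$ and every measurable $\varphi\ge0$, we have $\E_v\varphi(X)\le C_\alpha(\E\varphi(Y)^\alpha)^{1/\alpha}$.
\item If all $|v_k|\ge1$, the law of $X$ is at least $c$ times the law of an isotropic ensemble with independent radii uniform on $[e^{-h}|v_k|,e^{-h}|v_k|+1]$.
\item The density of $X$ is bounded away from zero when $v$ and $X$ range over bounded sets.
\item Suppose Assumption \ref{a:mix} holds. If $|v|\to\infty$ and $|v_k|/|v|\to r_k$ for each $k$, then $X/|v|$ converges in law to the isotropic ensemble with radii $e^{-h}r_k$.
\end{enumerate}
\end{prop}

\subsection{The analysis step}
In this subsection $H$ may also be one of the matrices $H_i$, with $q$ its number of rows and $\nu=|K-1-q|+1$. Put
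\[
c_k=x_k-\bar x,\qquad M=(K-1)I+\sum_kc_kc_k^T,\qquad g_k=M^{-1}c_k ,
\]
so that $G=\sum_kX_kg_k^T$. The main part of the analysis is the \emph{analysis with zero data}, $W_k=X_k-Gx_k$. Indeed, by Lemma \ref{l:kalman},
\begin{equation}\label{e:VW}
|V|\le|W|+C\|G\|(1+|y|+|\xi|).
\end{equation}
Let $\CS$ be the span of the anomalies $X_k-\bar X$. The size of $W$ is controlled by one of the two quantities
\[
\Gamma=\sup_{z\in\CS\setminus\{0\}}\frac{|z|}{|Hz|},\qquad S=\min_{w\in\R^q}\sum_k(1-w\cdot x_k)^2 .
\]
It is essential that the following bounds hold however unequal the radii are. Their proofs use the device of estimating the distance from one row to the span of the others, as in \cite{RV08}.

\begin{lem}\label{l:upper}
Let $X$ be isotropic with deterministic positive radii $r$. The following hold with constants independent of $r$.
\begin{enumerate}[(i)]
\item $\E\|G\|^p\le C(1+|r|)^{p-\min(1,p)/2}$ for every $p>0$.
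\item If $K\le q+1$, then $|W|\le(1+C\Gamma)|X|$ and $\PP(\Gamma>t)\le Ct^{-\nu}$.
\item If $K\ge q+1$, then $|W|^2\le(1+K/S)|X|^2$ and $\PP(S\le\delta^2)\le(2K^{3/2}\delta)^\nu$. The last bound still holds if some radii vanish, provided at least $q$ are positive.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $j$. Let $b$ be $x_j$ minus the mean of the other $x_k$, and let $\mu=(K-1)/K$. Then $c_j=\mu b$ and $M=M_j+\mu bb^T$, where $M_j\succeq I$ does not depend on $x_j$. Hence
\[
g_j=\frac{\mu M_j^{-1}b}{1+\mu\tau},\qquad \tau=b^TM_j^{-1}b .
\]
Let $\ell\ge1$ be the least eigenvalue of $M_j$, with unit eigenvector $e$. Then $|M_j^{-1}b|^2\le\tau/\ell$ and $\tau\ell\ge(e\cdot b)^2$, so
\begin{equation}\label{e:g}
|g_j|\le\min\{1,|e\cdot b|^{-1}\}.
\end{equation}
Given the other members, Lemma \ref{l:sphere} shows that $|e\cdot b|\le\sqrt{r_j}$ has probability at most $Cr_j^{-1/2}$. Therefore $\E|g_j|^p\le Cr_j^{-\min(1,p)/2}$ for $r_j\ge1$. Now use $\|G\|\le\sum_jr_j|g_j|$.

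(ii) The vector $Gx_k$ lies in $\CS$ and $|HGx_k|\le|x_k|$. This gives the first claim. For the second, label the members so that $r_1$ is the least radius. Let $D_k$ be the distance from $x_k$ to the affine hull of the other $x_j$. If $z=\sum_{k\ge2}a_k(X_k-X_1)$, then $|Hz|\ge|a_k|D_k$ for each $k\ge2$. Thus $\Gamma\le\sum_{k\ge2}2r_k/D_k$. Each affine hull has codimension at least $q-K+2=\nu$ in $\R^q$. So $\PP(D_k\le\delta r_k)\le C\delta^\nu$ by Lemma \ref{l:sphere}.

(iii) Put $M_0=\sum_kc_kc_k^T$. The Sherman--Morrison formula gives $1/S=1/K+\bar x^TM_0^{-1}\bar x$. We have $\bar W=\sum_ja_jX_j$ with $a_j=1/K-g_j\cdot\bar x$, and
\begin{equation}\label{e:a}
\sum_ja_j^2=\frac1K+\bar x^TM^{-1}M_0M^{-1}\bar x\le\frac1K+\bar x^TM^{-1}\bar x\le\frac1S .
\end{equation}
So $|\bar W|^2\le|X|^2/S$. Since $s(W)\le s(X)$ by Lemma \ref{l:kalman}, the first claim follows.

For the second claim, choose a set $J$ of $q$ indices that maximizes $|\det(x_j)_{j\in J}|$. By Cramer's rule, $x_k=\sum_{j\in J}b_{kj}x_j$ with $|b_{kj}|\le1$. Let $w^J$ solve $w^J\cdot x_j=1$ for $j\in J$. Let $\omega_k=1-w\cdot x_k$ be the residuals of the minimizer $w$, so that $|\omega|^2=S$. For $k\notin J$,
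\[
|1-w^J\cdot x_k|=\Big|\omega_k-\sum_{j\in J}b_{kj}\omega_j\Big|\le\sqrt{KS}.
\]
Now fix $J$ and condition on $(x_j)_{j\in J}$. The $K-q=\nu$ events $|1-w^J\cdot x_k|\le\sqrt K\delta$ are independent. Each has probability at most $2\sqrt K\delta$ by Lemma \ref{l:sphere}. There are at most $K^\nu$ sets $J$, and a union bound finishes the proof.
\end{proof}

We combine Lemma \ref{l:upper} with Proposition \ref{p:forecast}(i), taking $\alpha$ close to $1$. For the true forecast this gives
\begin{equation}\label{e:W}
\E_v|W|^p\le C(1+|v|)^p\qquad(p<\nu).
\end{equation}
It also gives $\E_v\|G\|^p\le C(1+|v|)^{p'}$ for some $p'<p$. By Young's inequality, for all $p,\delta>0$,
\begin{equation}\label{e:G}
\E_v\big[\|G\|^p(1+|y|+|\xi|)^p\big]\le\delta|v|^p+C_\delta(1+|y|)^N .
\end{equation}

The next lemma is the matching lower bound. It applies to global and local filters, with $\nu$ given by \eqref{e:nu}, and it is uniform in the datum.

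\begin{lem}\label{l:lower}
There are $a_0\ge2$ and $c_0\in(0,1]$ with the following property. Let $m_0$ be sufficiently large and $\CG=\{v:m(v)\ge m_0,\ s(v)\le m(v)/2\}$. Then for all $v\in\CG$ and all $y$,
\begin{equation}\label{e:lower}
\PP_v\big(V\in\CG,\ m(V)\ge a\,m(v)\big)\ge c_0a^{-\nu}\qquad\text{for }a_0\le a\le c_0m(v).
\end{equation}
Moreover $\inf_y\PP_v(V\in\CG)>0$ for every ensemble $v$.
\end{lem}

\begin{proof}
Let $i$ attain the minimum in \eqref{e:nu}. First suppose that $X$ is isotropic with radii in $[R,4R]$. Condition on the radii and on $\xi$, and assume $|\xi|\le1$, which has positive probability. Lemma \ref{l:kalman}, applied to each coordinate, gives $s(V)\le CR$.

Put $x_k=H_iX_k$ and let $z_k$ be coordinate $i$ of $X_k$. Let $\Omega$ be a $K\times(K-1)$ matrix with orthonormal columns orthogonal to $\one=(1,\dots,1)$. Set $A=\Omega^T(x_k^T)_k\in\R^{(K-1)\times q_i}$ and $b=\Omega^T(z_k)_k$. Since $i\notin O_i$, Lemma \ref{l:sphere} shows that $(A,b,\bar x,\bar z)/R$ has density at least $c$ on a product of four fixed balls centered at the origin. Coordinate $i$ of $\bar V$ equals
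\[
\bar z+b\cdot g,\qquad g=A\big(A^TA+(K-1)I\big)^{-1}(\tilde y-\bar x).
\]

Let $\varsigma$ be the least of the $\min(K-1,q_i)$ singular values of $A$, and let $e$ be its right singular vector. The number $\varsigma$ is the distance from $A$ to the set of rank deficient matrices. Near a matrix whose rank is deficient by exactly one, that set is a smooth manifold of codimension $\nu$. So for $\delta\le\delta_0$, the condition $\delta R/2\le\varsigma\le\delta R$ holds on a fraction at least $c\delta^\nu$ of the ball for $A$. If also $\delta R\ge2$, then
\[
|g|\ge\frac{\varsigma}{\varsigma^2+K-1}\,|e\cdot(\tilde y-\bar x)|\ge\frac{|e\cdot(\tilde y-\bar x)|}{K\delta R}.
\]
Whatever $\tilde y$ is, $|e\cdot(\tilde y-\bar x)|\ge cR$ on half of the ball for $\bar x$. Whatever $\bar z$ and $g$ are, $|\bar z+b\cdot g|\ge cR|g|$ on half of the ball for $b$. Hence
\begin{equation}\label{e:iso}
\PP\big(m(V)\ge cR/\delta,\ s(V)\le CR\big)\ge c\delta^\nu\qquad\text{for }2/R\le\delta\le\delta_0 .
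\end{equation}

If $v\in\CG$, then all $|v_k|$ lie in $[m(v)/2,3m(v)/2]$. By Proposition \ref{p:forecast}(ii), the bound \eqref{e:iso} holds for the true forecast with $R=e^{-h}m(v)/2$ and a smaller constant. Taking $\delta$ to be a suitable multiple of $1/a$ gives \eqref{e:lower}. For the last claim, use Proposition \ref{p:forecast}(iii) and \eqref{e:iso} with a fixed small $\delta$ and a fixed large $R$.
\end{proof}

\section{Energy principles}\label{s:energy}
\subsection{The critical moment}
The two theorems of this subsection hold for the EnKF and for every ESRF, global or local. They need only Assumption \ref{a:model}.

\begin{thm}\label{t:blow}
For every $h>0$ and every initial ensemble there is $c>0$ such that, for every data sequence and every $n\ge1$,
\[
\E|V_n|^\nu\ge c^n\,n!\qquad\text{and}\qquad \PP(|V_n|\ge R)\ge c^nR^{-\nu}\quad\text{for }1\le R\le\exp(2^n).
\]
In particular $\E|V_n|^p\ge c^n\exp\big((p-\nu)2^n\big)$ for $p>\nu$.
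\end{thm}

\begin{thm}\label{t:bounded}
For every $0<p<\nu$ there is $h_0$ such that, for $h\ge h_0$,
\[
\E_v|V|^p\le\tfrac12|v|^p+C(1+|y|)^N .
\]
In particular $\sup_n\E|V_n|^p<\infty$.
\end{thm}

Taking $p=2$ decides when the filter can inherit the energy principle of the model.

\begin{cor}
A global filter is bounded in mean square for some observation interval if and only if $K\notin\{q,q+1,q+2\}$. A local filter is bounded in mean square for some observation interval if and only if no site with $q_i\ge1$ and $i\notin O_i$ has $q_i\in\{K-2,K-1,K\}$.
\end{cor}

\begin{rem}
Theorem \ref{t:blow} persists under the constant inflations of \cite{TMK16b}, which replace $\Chat$ by $\Chat+\rho I$ or $(1+\rho)\Chat$ in the gain of a global filter. At an unobserved site this only rescales $H$ and the data in the update of the mean. The bound $s(V)\le CR$ in the proof of Lemma \ref{l:lower} also remains true. By contrast, the adaptive inflation of \cite{TMK16b} is mean-square bounded for all $K$ and $h$, because of \eqref{e:mom}.
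\end{rem}

\begin{proof}[Proof of Theorem \ref{t:blow}]
Choose $m_0$ in Lemma \ref{l:lower} so that $c_0m_0\ge\max(e^2,3a_0)$. With probability at least $c$ we have $V_1\in\CG$. Let $L_1=m_0$ and $L_{j+1}=a_jL_j$, where the $a_j\in[a_0,c_0L_j]$ are deterministic. Iterating \eqref{e:lower} gives
\[
\PP\big(m(V_n)\ge L_n\big)\ge c\,c_0^{\,n-1}(L_n/m_0)^{-\nu}.
\]
As the $a_j$ vary, $L_n$ takes every value from $m_0a_0^{n-1}$ to $c_0^{-1}(c_0m_0)^{2^{n-1}}\ge\exp(2^n)$. This proves the tail bound in that range. For smaller $R$, use the bound at $L_n=m_0a_0^{n-1}$ and decrease $c$.

Next, integrate \eqref{e:lower} against $\nu a^{\nu-1}da$. For $v\in\CG$ this gives
\[
\E_v\big[m(V)^\nu;\ V\in\CG,\ m(V)\ge a_0m(v)\big]\ge c_0\,m(v)^\nu\log\frac{c_0m(v)}{a_0}.
\]
On these events $m(V_j)\ge m_0a_0^{j-1}$, so the logarithm at step $j$ is at least $j\log2$. Iteration gives $\E|V_n|^\nu\ge c^nn!$.
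\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounded}]
First let $h=1$, and consider each coordinate $i$. If $q_i=0$, it is not updated. If $i\in O_i$, Lemma \ref{l:kalman} bounds it by $C(1+|\xi|)(1+|X|+|y|)$. Otherwise we apply \eqref{e:VW}, \eqref{e:W} and \eqref{e:G} with $H_i$. Summing over $i$ gives
\[
\E_v|V|^p\le C_1\big(|v|^p+(1+|y|)^N\big).
\]
For $h>1$, apply this bound to the forecast ensemble at time $h-1$. By \eqref{e:mom}, that ensemble has $p$-th moment at most $C_2(e^{-p(h-1)/2}|v|^p+1)$. Neither $C_1$ nor $C_2$ depends on $h$, so it suffices to take $h$ large.
\end{proof}

\subsection{Stability for every observation interval}
Theorem \ref{t:bounded} lets the damping absorb a bounded amplification. Under Assumption \ref{a:mix} we can show that, to leading order, the analysis creates no energy on average. Then any amount of damping suffices.

\begin{thm}\label{t:allh}
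There is an absolute constant $C_0$ with the following property. Suppose that Assumption \ref{a:mix} holds and that the filter is global, with $K\ge q+C_0\log2q$. Then for every $h>0$,
\[
\E_v|V|^2\le e^{-h}|v|^2+C(1+|y|)^N .
\]
In particular $\sup_n\E|V_n|^2<\infty$.
\end{thm}

The complementary range $K\le q-1$ is covered by Corollary \ref{c:small}. The core of the proof is an inequality for regression with noiseless data. Let $W^\infty$ be defined like $W$, but with $M$ replaced by $M_0=\sum_kc_kc_k^T$.

\begin{lem}\label{l:regress}
Let $\nu=K-q\ge C_0\log2q$. If $X$ is isotropic with deterministic radii $r$, at least $q$ of them positive, then $\E|W^\infty|^2\le|r|^2$.
\end{lem}

\begin{proof}
Let $Q$ be the orthogonal projection of $\R^K$ onto the complement of $\{(w\cdot x_k)_k:w\in\R^q\}$. It has rank $\nu$. Put $\omega=Q\one$, so that $S=|\omega|^2$, and put $T=|(I-Q)\one|^2=K-S$.

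The observed coordinates of $W^\infty$ vanish. Let $z\in\R^K$ list the values of one unobserved coordinate of $X$. Regress $z$ on the $x_k$ with an intercept. The intercept is $\omega\cdot z/S$, and the corresponding coordinate of $W^\infty$ is the intercept plus the residual. The projections of this vector by $Q$ and $I-Q$ are $Qz$ and $(\omega\cdot z/S)(I-Q)\one$. Its squared norm is therefore $|Qz|^2+(\omega\cdot z)^2T/S^2$. Given the $x_k$, the unobserved parts of the members are independent and centered, with norms at most $r_k$. Hence
\begin{equation}\label{e:split}
\E|W^\infty|^2\le\sum_kr_k^2\,\E\Big[Q_{kk}+\frac{T\omega_k^2}{S^2}\Big].
\end{equation}

We have $1-Q_{kk}=\max_w(w\cdot x_k)^2/\sum_l(w\cdot x_l)^2$. This increases with $r_k$ and decreases with every other radius. Exchanging two radii shows that $\E Q_{jj}\le\E Q_{kk}$ whenever $r_j\ge r_k$. Since $\operatorname{tr}Q=\nu$, Chebyshev's sum inequality gives
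\begin{equation}\label{e:cheb}
\sum_kr_k^2\,\E Q_{kk}\le\frac\nu K|r|^2 .
\end{equation}

Multiplying the $x_k$ by independent uniform signs $\epsilon_k$ does not change their law. It fixes $Q_{kk}$, and it replaces $\omega_k^2$, $S$ and $T$ by $(Q\epsilon)_k^2$, $|Q\epsilon|^2$ and $|(I-Q)\epsilon|^2$. Averages over the signs satisfy $\E_\epsilon(Q\epsilon)_k^4\le3Q_{kk}^2$ and $\E_\epsilon|(I-Q)\epsilon|^4\le3q^2$. By the Cauchy--Schwarz inequality, for $\nu\ge24$,
\[
\E\Big[\frac{T\omega_k^2}{S^2};\ S\ge\frac\nu2\Big]\le\frac{12q}{\nu^2}\,\E Q_{kk}\le\frac q{2\nu}\,\E Q_{kk}.
\]

In the rest of this proof all constants are absolute. The Hanson--Wright inequality \cite{RV13}, applied to $|Q\epsilon|^2$, gives $\PP(S<\nu/2)\le2e^{-c\nu}$. Let $\delta=1/(4K^{3/2})$. Lemma \ref{l:upper}(iii) and a dyadic decomposition give $\E[S^{-1};S\le\delta^2]\le8\delta^{-2}2^{-\nu}$. Since $T\omega_k^2/S^2\le K/S$,
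\[
\E\Big[\frac{T\omega_k^2}{S^2};\ S<\frac\nu2\Big]\le K\delta^{-2}\big(2e^{-c\nu}+8\cdot2^{-\nu}\big)\le\frac q{2K}.
\]
The last step holds for large $C_0$, because $K\delta^{-2}=16K^4$ and $K\le2q\nu$. Inserting these bounds and \eqref{e:cheb} into \eqref{e:split} yields
\[
\E|W^\infty|^2\le\Big[\Big(1+\frac q{2\nu}\Big)\frac\nu K+\frac q{2K}\Big]|r|^2=|r|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:allh}]
By \eqref{e:VW}, \eqref{e:W} and \eqref{e:G}, it suffices to prove
\begin{equation}\label{e:limsup}
\limsup_{|v|\to\infty}\E_v|W|^2/|v|^2\le e^{-2h}.
\end{equation}
Take a sequence with $|v|\to\infty$ and $|v_k|/|v|\to r_k$, and let $J=\{k:r_k>0\}$. Since $\nu>2$, the variables $|W|^2/|v|^2$ are uniformly integrable by \eqref{e:W}. So we need only identify their limit in law.

Suppose $|J|\ge q$. By Proposition \ref{p:forecast}(iv), $X/|v|$ converges to an isotropic ensemble, for which $M_0$ is almost surely invertible. The term $(K-1)I$ in $M$ is negligible on this scale. So $W/|v|$ converges in law to $W^\infty$ for that ensemble, and Lemma \ref{l:regress} applies.

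Suppose $|J|<q$. Write $W_k=\sum_jt_{jk}X_j$, with $t_{jk}=\delta_{jk}-g_j\cdot c_k-g_j\cdot\bar x$. Note that $HW_k=(K-1)M^{-1}(c_k+\bar x)$ and $|g_j\cdot c_k|\le1$. By \eqref{e:g} and \eqref{e:a}, both $t_{jk}$ and $HW_k$ are bounded by $C(1+S^{-1/2})$, which is bounded in probability. The members outside $J$ are $o(|v|)$ in probability. Hence $\sum_{j\in J}t_{jk}x_j/|v|\to0$ in probability. The vectors $x_j/|v|$, $j\in J$, have almost surely linearly independent limits. So $t_{jk}\to0$ for $j\in J$, and $W/|v|\to0$ in probability. This proves \eqref{e:limsup}.
\end{proof}

\section{Catastrophic filter divergence}\label{s:div}
In this section the filter is global, Assumption \ref{a:mix} holds and $K\le q+1$, so that $\nu=q-K+2$. The analysis then collapses the ensemble to a cluster of bounded size. At high energy, the distance of the cluster from the origin is multiplied in each cycle by an explicit random factor.

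Define $\lambda>0$ by
\begin{equation}\label{e:lambda}
\lambda^2=\beta_1\Big(1+\beta_2\,\frac{\chi^2_{K-1}}{\chi^2_{q-K+2}}\Big),
\end{equation}
where the four variables on the right are independent, the $\chi^2$ variables have the indicated degrees of freedom, and
\[
\beta_1\sim\mathrm{Beta}\Big(\tfrac{d-K+1}2,\tfrac{(K-1)(d-1)}2\Big),\qquad\beta_2\sim\mathrm{Beta}\Big(\tfrac{d-q}2,\tfrac{q-K+1}2\Big).
\]
For $K=q+1$ we set $\beta_2=1$. Let $h_c=\E\log\lambda$.

\begin{thm}\label{t:exact}
The following hold for every initial ensemble.
\begin{enumerate}[(i)]
\item If $h<h_c$, then $\frac1n\log|V_n|\to h_c-h$ almost surely.
\item If $0<p<\nu$ and $\E\lambda^p<e^{ph}$, then $\sup_n\E|V_n|^p<\infty$. Such a $p$ exists whenever $h>h_c$.
\item If $0<p<\nu$ and $\E\lambda^p>e^{ph}$, then $\sup_n\E|V_n|^p=\infty$.
\end{enumerate}
\end{thm}

So for $h>h_c$ the critical moment is the positive root of $\E(e^{-h}\lambda)^p=1$, as in Kesten's theory of random recursions \cite{Ke73}. The law of $\lambda$ can be evaluated explicitly. Let $\psi$ be the digamma function.

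\begin{cor}\label{c:small}
If $K\le q-1$, the filter is bounded in mean square for every $h>0$. If $K=q$, it is tight for every $h>0$. If $K=q+1$, it is tight for $h>h_c$ and diverges almost surely for $h<h_c$, where
\[
h_c=\frac12\Big[\psi\Big(\frac{d-q}2\Big)-\psi\Big(\frac{(q+1)d-2q}2\Big)+\psi\Big(\frac{q+1}2\Big)-\psi\Big(\frac12\Big)\Big].
\]
\end{cor}

\begin{proof}
For $K\le q-1$ we have $\nu>2$, and
\[
\E\lambda^2=\frac{d-K+1+(d-q)(K-1)/(q-K)}{K(d-2)+2}\le1-\frac{K(K-1)}{K(d-2)+2}<1 .
\]
For $K=q$, use $\E\beta_1\le1/K$ and $\beta_2\le1$ to get $2h_c\le\psi(\frac{K+1}2)-\psi(1)-\log K$. The right side decreases in $K$, since $\psi'(x+\frac12)<1/x$. At $K=2$ it equals $2-3\log2<0$. For $K=q+1$, the formula follows from $\E\log\mathrm{Beta}(a,b)=\psi(a)-\psi(a+b)$.
\end{proof}

\begin{rem}
For $K=q+1$ and $(d,q)=(5,1)$, $(40,10)$, $(40,20)$, we find $h_c\approx0.276$, $0.452$, $0.264$. Suppose $d,q\to\infty$ with $q/d\to\phi<1$. Then $h_c\to\frac12\log\big(2e^{\gamma_E}(1-\phi)\big)$, where $\gamma_E$ is Euler's constant. The limit is positive when less than about $72\%$ of the sites are observed.
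\end{rem}

The proof of Theorem \ref{t:exact} rests on a description of one cycle. Write $m,s$ for $m(v),s(v)$ and $m',s'$ for $m(V),s(V)$.

\begin{lem}\label{l:step}
\begin{enumerate}[(i)]
\item For $p<\nu$, we have $\E_v(s')^p\le C$ and $\E_v(m')^p\le C(1+m+s+|y|)^p$.
\item If $m\ge1$ and $s\le m/2$, then $\PP_v(m'\le\delta m)\le C\delta^{1/4}$.
\item Given $L$ and a bounded set of ensembles $v$, we have $\PP_v(m'\ge L,\ s'\le\sqrt{m'})\ge c$, uniformly in $y$.
\item If $m\to\infty$ and $(s+|y|)/m\to0$, then $m'/m$ converges in law to $e^{-h}\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{l:kalman}, the vectors $V_k-\bar V$ and $\bar V-\bar X$ lie in $\CS$, and
\begin{equation}\label{e:collapse}
s'\le C\Gamma(1+|\xi|),\qquad m'\le|\bar X|+\Gamma|\tilde y-\bar x|.
\end{equation}
Now apply Lemma \ref{l:upper}(ii) and Proposition \ref{p:forecast}(i).

(ii) The mean $\bar V$ lies in the affine hull of $X$. In any affine combination of the $X_k$, some coefficient is at least $1/K$. Hence
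\[
m'\ge K^{-1}\min_k\dist\big(X_k,\operatorname{span}\{X_j:j\ne k\}\big).
\]
Each span lies in a hyperplane. So for an isotropic ensemble, Lemma \ref{l:sphere} gives
\begin{equation}\label{e:hull}
\PP\big(m'\le\delta\min_kr_k\big)\le C\delta .
\end{equation}
The radii of $Y$ in Proposition \ref{p:forecast} satisfy $\PP(r_k\le\delta m)\le C\delta$, because $|v_k|\ge m/2$. With $Y$ in place of $X$, the event $m'\le\delta m$ thus has probability at most $C\delta^{1/2}$. Apply Proposition \ref{p:forecast}(i) with $\alpha=2$.

(iii) Take an isotropic ensemble with radii uniform on $[R,R+1]$. By \eqref{e:collapse} and \eqref{e:hull}, it gives $m'\ge cR$ and $s'\le C$ with probability at least $1/2$, where $c$ and $C$ do not depend on $R$. Fix $R$ large and use Proposition \ref{p:forecast}(iii).

(iv) Write $\Chat=AA^T/(K-1)$, where the $K-1$ columns of $A$ are the anomalies expressed in an orthonormal basis of $\one^\perp$. Then
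\[
G=A\big((HA)^THA+(K-1)I\big)^{-1}(HA)^T .
\]
By Proposition \ref{p:forecast}(iv), $X/m$ converges in law to $e^{-h}(\theta_k)_k$, and the limit of $HA/m$ is almost surely injective. So $\bar V/m$ converges to $e^{-h}z$, where $z$ minimizes $|Hz|$ over the affine hull of $\theta_1,\dots,\theta_K$. It remains to show that $|z|$ has the law of $\lambda$.

Let $t$ be the distance from the origin to the affine hull. By a formula of Ruben and Miles, $t^2$ has the law of $\beta_1$; see \cite[Theorem 2.7(d)]{GKT19}. Given $t$, the orientation of the hull is uniform. Therefore $|z|=t\Lambda$, where $\Lambda$ is independent of $t$ and has the same law for every rotation invariant random affine subspace of dimension $K-1$ that avoids the origin.

We compute the law of $\Lambda$ from the subspace $g+\operatorname{range}A$, where now $g\in\R^d$ and $A\in\R^{d\times(K-1)}$ are independent standard Gaussian. In this case $t^2\sim\chi^2_{d-K+1}$. Let the subscripts $1$ and $2$ denote observed and unobserved rows. The minimizer is $z=g-Aw$, where $w$ is the least squares solution of $A_1w=g_1$. By the classical distribution theory of least squares, $|z_1|^2\sim\chi^2_{q-K+1}$ and $|w|^2\sim\chi^2_{K-1}/\chi^2_{q-K+2}$, and these are independent. Given $A_1$ and $g_1$, the vector $z_2$ is centered Gaussian with covariance $(1+|w|^2)I$. Thus, in law,
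\[
|z|^2=\chi^2_{q-K+1}+(1+|w|^2)\chi^2_{d-q}=\chi^2_{d-K+1}\,(1+\beta_2|w|^2),
\]
with independent factors. The characteristic function of $\log\chi^2_{d-K+1}$ has no zeros, so this factor can be cancelled. Hence $\Lambda^2$ has the law of $1+\beta_2|w|^2$, which gives \eqref{e:lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
(i) Let $\gamma=h_c-h>0$ and $D=\log(m'/m)$. Suppose that $s\le\sqrt m$ and $|y|\le\sqrt m$. By Lemma \ref{l:step}, $D$ has uniformly exponential tails for large $m$, and
\begin{equation}\label{e:drift}
\E_vD^2\le C,\qquad\E_vD\to\gamma\ \text{ uniformly as }m\to\infty,\qquad\PP_v(s'>\sqrt{m'})\le Cm^{-1/8}.
\end{equation}
For the last bound, note that $s'>\sqrt{m'}$ forces $m'\le\sqrt m$ or $s'>m^{1/4}$.

We condition on all the data. Call a time $n$ \emph{$A$-quiet} if $|Z_{n+j}|\le Ae^{\gamma j/4}$ for all $j\ge1$. Let $\mathcal D$ be the event that $\frac1n\log|V_n|\to\gamma$.

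We claim that there is $m_1$, depending on $A$, with the following property. If $n$ is $A$-quiet, $m(V_n)\ge m_1$ and $s(V_n)\le\sqrt{m(V_n)}$, then $\mathcal D$ has conditional probability at least $1/2$. Write $m_1=be^L$. Let $\tau$ be the first $j$ at which
\[
m(V_{n+j})<be^{\gamma j/2}\qquad\text{or}\qquad s(V_{n+j})>\sqrt{m(V_{n+j})}.
\]
For large $b$, every cycle before $\tau$ satisfies the conditions of \eqref{e:drift} and has $\E_vD\ge3\gamma/4$. Let $\mathcal M_j$ be the martingale part of $\log m(V_{n+j})$, stopped at $\tau$. The first kind of exit requires $\mathcal M_j<-L-\gamma j/4$ for some $j$. By the H\'ajek--R\'enyi inequality for martingales, this has probability at most $C\sum_{j\ge1}(L+\gamma j/4)^{-2}$. The second kind has probability at most $C\sum_{j\ge0}(be^{\gamma j/2})^{-1/8}$. For large $L$ and $b$ we get $\PP(\tau=\infty)\ge1/2$. On this event $\mathcal M_j/j\to0$ almost surely, and the conditional means of the increments tend to $\gamma$. This proves the claim.

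Now let $n$ be $A$-quiet and let $V_n$ be arbitrary. Then $n+1$ and $n+2$ are $Ae^{\gamma/2}$-quiet, and we take $m_1$ for this constant. By Lemma \ref{l:step}(i), $s(V_{n+1})\le C$ with probability at least $1/2$. In that case either the claim applies at time $n+1$, or $V_{n+1}$ lies in a fixed bounded set. In the latter case, Lemma \ref{l:step}(iii) shows that the claim applies at time $n+2$ with probability at least $c$. So at every $A$-quiet time, the conditional probability of $\mathcal D$ is at least some $c_A>0$.

By L\'evy's zero-one law, $\mathcal D$ holds almost surely on the event that infinitely many times are $A$-quiet. Each time is $A$-quiet with probability at least $1-C/A$, by Markov's inequality. By Fatou's lemma, that event also has probability at least $1-C/A$. Letting $A\to\infty$ proves (i).

(ii) Choose $\vartheta$ with $e^{-ph}\E\lambda^p<\vartheta<1$. Lemma \ref{l:step}(i), used with a slightly larger exponent, gives uniform integrability. So by Lemma \ref{l:step}(iv) there is $\delta>0$ such that $\E_v(m')^p\le\vartheta m^p$ whenever $1+s+|y|\le\delta m$. In the opposite case Lemma \ref{l:step}(i) gives $\E_v(m')^p\le C(1+s+|y|)^p$. Since $\E_v(s')^p\le C$, the function $\CE_0=m^p+C's^p$ satisfies, for large $C'$,
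\begin{equation}\label{e:lyap}
\E_v\CE_0(V)\le\vartheta\,\CE_0(v)+C(1+|y|)^p .
\end{equation}
This gives the uniform bound. Finally, the derivative of $\log\E\lambda^p$ at $p=0$ is $h_c$, so a small $p$ works when $h>h_c$.

(iii) Let $\Pi$ be a product of $\ell$ independent copies of $e^{-h}\lambda$. Choose $\ell$ so that $\E[\Pi^p;\Pi>2]>3$. Consider $\ell$ cycles started from $v$, with data $y_1,\dots,y_\ell$, and let $m_\ell,s_\ell$ refer to the final ensemble. By Lemma \ref{l:step}(i) and (iv), $s_\ell$ is tight, and $m_\ell/m\to\Pi$ in law when $m\to\infty$ and $(s+\max|y_j|)/m\to0$. By Fatou's lemma there are $\delta$ and $m_1$ such that
\[
\E\big[m_\ell^p;\ m_\ell>2m,\ s_\ell\le\delta m_\ell/2\big]\ge2m^p
\]
whenever $m\ge m_1$ and $s+\max|y_j|\le\delta m$. For large $A$, the event that $|Z_n|\le A2^{n/\ell}$ for all $n$ has positive probability. On this event, use Lemma \ref{l:step}(iii) with a large $L$ for the first cycle, and then iterate the last inequality. This yields $\E\,m(V_{1+j\ell})^p\ge c2^j$.
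\end{proof}

\section{Geometric ergodicity}\label{s:ergo}
Now let the signal $U_n$ be the solution of \eqref{e:model} at time $nh$. Then $(U_n,V_n)$ is a Markov chain. We use the following result of Tong, Majda and Kelly \cite[Theorems 5.5 and 5.6]{TMK16a}. It concerns the global EnKF and the ensemble transform Kalman filter (ETKF) with the symmetric square root. Suppose that the transition law of the signal dominates a multiple of Lebesgue measure on each ball, uniformly over bounded sets of starting points. Suppose also that some function $\CE\ge0$ with compact sublevel sets satisfies
\[
\E\big[\CE(U_n,V_n)\,\big|\,U_{n-1},V_{n-1}\big]\le\vartheta\,\CE(U_{n-1},V_{n-1})+C,\qquad\vartheta<1 .
\]
Then the chain has a unique invariant measure, and converges to it geometrically in total variation.

\begin{thm}\label{t:ergo}
The signal-ensemble process of the global EnKF or ETKF is geometrically ergodic in each of the following cases.
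\begin{enumerate}[(i)]
\item $K\ge2$ is arbitrary and $h$ is sufficiently large.
\item Assumption \ref{a:mix} holds, $h>0$ is arbitrary, and $K\le q$ or $K\ge q+C_0\log2q$.
\item Assumption \ref{a:mix} holds, $K=q+1$ and $h>h_c$.
\end{enumerate}
\end{thm}

\begin{proof}
The condition on the transition law is Proposition \ref{p:forecast}(iii). In each case, Theorem \ref{t:bounded}, Theorem \ref{t:allh} or \eqref{e:lyap} provides a function $\CE_0$ comparable to $|v|^p$, for some $p>0$, with
\[
\E_v\CE_0(V)\le\vartheta\,\CE_0(v)+C(1+|y|)^N .
\]
By \eqref{e:mom}, the function $\CE(U,V)=\CE_0(V)+C'|U|^N$ has the required properties when $C'$ is large.
\end{proof}

\section{Conclusion and Discussion}\label{s:disc}
For the models considered here, the stability of the unmodified ensemble Kalman filter is decided by comparing the number of anomalies with the number of observations. The filter always has heavy tails, although the model has moments of every order. The critical moment is at most $\nu=|K-1-q|+1$, and it tends to $\nu$ as the observation interval grows. The filter is most fragile when $K-1=q$, and it recovers on both sides of this value. Adding members can therefore destabilize a stable filter. For localized filters, a network whose density varies in space can easily contain a site with $q_i$ within one of $K-1$.

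These results are consistent with both of the earlier accounts of catastrophic filter divergence. The experiments of \cite{TMK16b} use $d=5$, $q=1$ and $K=6$, for which $\nu=5$. They show blow-up with explicit integrators of fixed step size, and none with an adaptive or implicit one. For our version of that model, Theorem \ref{t:blow} shows that large excursions have only algebraically small probability. Such excursions can carry the ensemble beyond the stability range of an explicit scheme, as described in \cite{GM13}. When $K=q+1$, on the other hand, divergence can be certain even with exact integration, as in the example of \cite{KMT15}.

Three questions remain. The first is to remove the transport noise. We expect Section \ref{s:div} to describe the deterministic model whenever its conservative part mixes well on energy spheres, but no such property has been proved for Lorenz 96. An intermediate step would be to derive Proposition \ref{p:forecast}(iv) for constant $\kappa$ from a condition on $B$, in the spirit of \cite{CKRZ08}. The second is the window $q+3\le K<q+C_0\log2q$, where we prove mean-square stability only for large $h$. We conjecture that under Assumption \ref{a:mix} it holds for all $h$. The third is accuracy, which boundedness and ergodicity do not address.

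\appendix
\section{Elementary claims}
\begin{lem}\label{l:kalman}
For the global EnKF or ESRF with any observation matrix $H$, the following hold.
\begin{enumerate}[(i)]
\item $\|HG\|\le1$, $s(W)\le s(X)$, and \eqref{e:VW} holds.
\item In each coordinate, the spread of $V$ is at most $1+|\xi|$ times the spread of $X$.
\item The vectors $\bar V-\bar X$ and $V_k-\bar V$ lie in $\CS$, and $s(HV)\le C(1+|\xi|)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C^+=(I-GH)\Chat$. Direct calculation gives
\[
C^+=(I-GH)\Chat(I-GH)^T+GG^T\preceq\Chat,\qquad0\preceq HC^+H^T=HG\preceq I .
\]
The first summand in $C^+$ is the sample covariance of $W$. For the EnKF we have $V_k=W_k+G(y+\xi_k)$. For an ESRF we have $|V|^2=\sum_k|W_k+Gy|^2+(K-1)\operatorname{tr}GG^T$. The ranges of $G$ and $C^+$ lie in the range of $\Chat$, which is $\CS$. All claims follow from these identities.
\end{proof}

\begin{lem}\label{l:sphere}
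Let $\theta$ be uniform on $\Sph$, with $d\ge3$. The orthogonal projection of $\theta$ onto a subspace of dimension $j$ has a bounded density if $j\le d-2$. Its density is bounded below on the ball of radius $1/2$ if $j\le d-1$. Moreover $\PP(|1-w\cdot\theta|\le\delta)\le2\delta$ for all $w\in\R^d$ and $\delta>0$.
\end{lem}

\begin{proof}
The density is proportional to $(1-|x|^2)^{(d-j-2)/2}$. For $j=1$ it is even and nonincreasing in $|x|$, so it is at most $1/(2|x|)$. For $\delta\le1/2$ and $w\ne0$, the last event confines one coordinate of $\theta$ to $[(1-\delta)/|w|,(1+\delta)/|w|]$. Its probability is therefore at most $\delta/(1-\delta)\le2\delta$. The other cases are trivial.
\end{proof}

\section{Estimates for the forecast step}\label{app:forecast}
Integrals over $\Sph$ are taken with respect to the uniform probability measure. Let $\partial_j$ denote differentiation along $\theta\mapsto J_j\theta$, and put $\mathcal I(g)=\sum_j\int|\partial_jg|^2$. H\"ormander's subelliptic estimate \cite{Ho67} states that $\|g\|_{H^\epsilon}^2\le C(\mathcal I(g)+\|g\|_2^2)$ for some $\epsilon>0$. The Sobolev and Rellich theorems then give $D>2$ such that
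\begin{equation}\label{e:nash}
\|g\|_2^{2+4/D}\le C\big(\mathcal I(g)+\|g\|_2^2\big)\|g\|_1^{4/D},\qquad\Big\|g-\int g\Big\|_2^2\le C\,\mathcal I(g).
\end{equation}
The next lemma is Nash's argument \cite{Na58,FS86}. On a compact manifold, the size of the drift never enters it.

\begin{lem}\label{l:nash}
Consider a diffusion on $\Sph$ with generator
\[
L_t=b_t\cdot\nabla+\alpha_t\Delta+\alpha_t'\sum_j\partial_j^2 .
\]
Assume that $b_t$ is smooth and divergence free, that the coefficients are continuous in $t$, and that $\alpha_t,\alpha_t'\ge0$ and $\alpha_t+\alpha_t'\ge\kappa_0>0$. Then its transition density $p$ over a time $\tau\le h$ satisfies
\[
c(\tau)\le p\le C\tau^{-D/2},\qquad\|p-1\|_2\le C(\tau)\exp\big(-c\tau\inf_t\alpha_t'\big).
\]
The constants do not depend on $b_t$, or on $\alpha_t,\alpha_t'$ except through $\kappa_0$.
\end{lem}

\begin{proof}
The adjoint of $L_t$ has the same form. So it suffices to study smooth positive solutions of $\partial_tg=L_tg$ with $\int g=1$, and then to argue by duality and approximation.

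The drift does not contribute to $\frac d{dt}\|g\|_2^2$, which is at most $-c\,\mathcal I(g)$. The first inequality in \eqref{e:nash} gives $\|g_t\|_2\le Ct^{-D/4}$. Duality then gives $\|g_t\|_\infty\le Ct^{-D/2}$. The second inequality in \eqref{e:nash}, applied on $[\tau/2,\tau]$, gives the bound on $\|p-1\|_2$.

For the lower bound put $\ell(t)=\int\log g_t$. Again the drift does not contribute, and
\[
\ell'(t)\ge c\,\mathcal I(\log g_t)\ge c\int(\log g_t-\ell(t))^2 .
\]
For $t\in[\tau/4,\tau/2]$ we have $g_t\le C(\tau)$, so the set $\{g_t\ge1/2\}$ has measure at least $1/(2C(\tau))$. Therefore $\ell'\ge c(\tau)(\ell+\log2)^2$ as long as $\ell<-\log2$. Since $\ell$ is nondecreasing, $\ell(\tau/2)\ge-C(\tau)$ for every initial density. The same bound holds for the adjoint equation.

Now write $p=\int g\tilde g$, where $g$ is the forward density over the first half of the time interval and $\tilde g$ is the backward density over the second half. Jensen's inequality gives $p\ge\exp(\int\log g+\int\log\tilde g)\ge c(\tau)$.
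\end{proof}

\begin{proof}[Proof of Proposition \ref{p:forecast}]
Part (iii) is standard for a nonexplosive elliptic diffusion with smooth coefficients. For the other parts we consider one member $u_t=r_t\theta_t$ started at $u_0$, and use the independence of the members. Let $\PP^0$ be the law of the model with $f=0$, and let $\mathcal F_t$ be the filtration of its noises. By Girsanov's theorem, the true law has density
\[
\mathcal Z_h=\exp\big(f\cdot\CW_h/\sigma-|f|^2h/(2\sigma^2)\big)
\]
with respect to $\PP^0$.

Under $\PP^0$, the radius $r_t$ is an autonomous diffusion. It has the law of the norm of the Ornstein--Uhlenbeck process $du=-u\,dt+\sigma\,d\CW$, and it is positive for $t>0$. Given the radial path, $\theta_t$ is a diffusion with generator
\[
r_t^{-1}B(r_t\theta)\cdot\nabla+\frac{\sigma^2}{2r_t^2}\Delta+\frac{\kappa(r_t)}2\sum_j\partial_j^2 .
\]
The drift is divergence free on $\Sph$, because $B$ is divergence free and tangent to spheres. Also $\inf_r(r^{-2}+\kappa(r))>0$. So Lemma \ref{l:nash} applies, uniformly over radial paths.

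(i) Apply Lemma \ref{l:nash} on $[h/2,h]$. The law of $u_h$ under $\PP^0$ is at most $C$ times the law of $r_h\theta$, with $\theta$ uniform and independent. Now use H\"older's inequality and the moments of $\mathcal Z_h$.

(ii) Let $A$ be a subset of the shell $e^{-h}|u_0|\le r\le e^{-h}|u_0|+1$, and let $|A|>0$ be its measure for $dr\,d\theta$. On this shell the density of $r_h$ is bounded below, uniformly in $|u_0|\ge1$. Over a time $\tau\le h$ the radial transition density is at most $C\tau^{-1/2}$. With $D'=(D+1)/2$, Lemma \ref{l:nash} gives
\[
\PP^0(u_h\in A)\ge c|A|,\qquad\PP^0(u_h\in A\mid\mathcal F_{h-\tau})\le C\tau^{-D'}|A|\qquad(\tau\le h/2).
\]
So the conditioned measure $\mathbb Q=\PP^0(\,\cdot\mid u_h\in A)$ has density at most $C\tau^{-D'}$ on $\mathcal F_{h-\tau}$. By H\"older's inequality,
\[
\E_{\mathbb Q}|\CW_{h-\tau}-\CW_{h-2\tau}|\le\big(C\tau^{-D'}\,\E^0|\CW_\tau|^{4D'}\big)^{1/(4D')}\le C\tau^{1/4}.
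\]
Summing over $\tau=2^{-j}h$, $j\ge1$, gives $\E_{\mathbb Q}|\CW_h|\le C$, uniformly in $A$ and $u_0$. Jensen's inequality now yields
\[
\PP(u_h\in A)=\PP^0(u_h\in A)\,\E_{\mathbb Q}\mathcal Z_h\ge c|A| .
\]

(iv) A member with $|v_k|/|v|\to0$ is $o(|v|)$ in probability, by \eqref{e:mom}. So let $|u_0|\to\infty$. Under $\PP^0$ we have $r_h/|u_0|\to e^{-h}$ and $\min_{t\le h}r_t\to\infty$ in probability. The same holds under the true law, since $\mathcal Z_h$ is bounded in $L^2$.

Fix $\tau\le h/2$ and a bounded measurable function $\varphi$ on $\Sph$. By Lemma \ref{l:nash} and Assumption \ref{a:mix}, $\E^0[\varphi(\theta_h)\mid\mathcal F_{h-\tau}]\to\int\varphi$ in probability. Hence $\E^0[\mathcal Z_{h-\tau}\varphi(\theta_h)]\to\int\varphi$. Since $\E^0|\mathcal Z_h-\mathcal Z_{h-\tau}|\le C\sqrt\tau$, letting $\tau\to0$ shows that $\theta_h$ is asymptotically uniform under the true law.
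\end{proof}

\end{document}
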